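\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ingr}[thm]{Ingredient}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}


\begin{document}

\title[Collapsing trees and the trichotomy theorem]{Collapsing trees and the trichotomy theorem for transformation groups of locally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

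\begin{abstract}
Let $M$ be a closed irreducible locally symmetric manifold of dimension $\ne 2,4$. Cappell, Lubotzky and Weinberger showed that $\Homeo^+(M)$ has one, countably many or continuum many conjugacy classes of maximal finite subgroups, and determined when each case occurs. We give a simpler proof. The continuum of actions comes from one elementary shrinking argument, valid for every finite group in every dimension $\ge3$. It needs no homology spheres, no $h$-cobordism theorem, and neither Edwards's nor Freedman's theorem. The other two cases are deduced from the Farrell--Jones conjecture by a shortened form of an argument of Connolly, Davis and Khan.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented aspherical manifold whose fundamental group $\Gamma$ has trivial center. Large as $\Homeo^+(M)$ is, its finite subgroups can be seen in $\Gamma$. Borel \cite{Bo} proved that each of them maps injectively to $\Out^+(\Gamma)$, the group of outer automorphisms preserving the orientation class.

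Suppose now that $M=\Gamma\backslash X$ has dimension $n\ge3$, where $X$ is a symmetric space of noncompact type and $\Gamma$ is a torsion free irreducible uniform lattice. Mostow rigidity identifies $\Out^+(\Gamma)$ with the finite group $G=\Isom^+(M)$. Thus every subgroup of $\Homeo^+(M)$ of order $|G|$ is a maximal finite subgroup. Borel asked whether the finite subgroups fall into finitely many conjugacy classes. The answer depends on the following set.

\begin{definition}
The \emph{singular set} of an action consists of the points with nontrivial stabilizer. We write $S_M$ for the singular set of $G$ on $M$.
\end{definition}

\begin{thm}[Trichotomy Theorem \cite{CLW}]\label{main}
Let $M=\Gamma\backslash X$ be as above, with $n\ne4$.
\begin{enumerate}[\rm(a)]
\item Suppose that $S_M$ is empty, or that $S_M$ is finite and either $4\mid n$ or no involution of $G$ has a fixed point. Then every maximal finite subgroup of $\Homeo^+(M)$ is conjugate to $G$.
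\item Suppose that $S_M$ is finite, $n\equiv2\pmod 4$, and some involution of $G$ has a fixed point. Then the set of conjugacy classes of maximal finite subgroups is countably infinite.
\item Suppose that $\dim S_M>0$. Then this set has the cardinality of the continuum.
\end{enumerate}
\end{thm}

Fixed sets of elements of $G$ have even codimension. So exactly one of the three hypotheses holds, and each is necessary as well as sufficient for its conclusion.

Most of the proof of Cappell, Lubotzky and Weinberger concerns (c), for which they use three constructions. When the fixed set has dimension at least three, they add homology spheres to it and distinguish the results by infinite free products. This rests on theorems of Kervaire and Freedman and on the $h$-cobordism theorem. For smaller fixed sets they change the normal structure, using Edwards's theorem and linearization theorems of Stallings and Illman. In dimension three they adapt the examples of Bing \cite{Bi3}. We replace all three by one operation: collapse each member of a family of invariant trees to a point. It proves the following.

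\begin{thm}\label{wild}
Let a finite group $G$ act smoothly and faithfully on a connected oriented manifold $M$ of dimension $n\ge3$, preserving orientation. If the singular set has positive dimension, then $\Homeo^+(M)$ contains continuum many pairwise non-conjugate subgroups isomorphic to $G$.
\end{thm}

The method has classical sources. Shortening different members of a family from different ends is Bing's idea \cite{Bi1}, and our three-dimensional family is a relative of those in \cite{Bi1,Bi2,Bi3}. In higher dimensions the shrinking statement is a version for trees of the Andrews--Curtis theorem \cite{AC}; Bryant \cite{Bry} has more general results, proved by engulfing. Such quotients have long been used to make wild embeddings and exotic actions, see \cite{Br,Li}. The insertion of a local model into infinitely many small balls is taken from \cite{CLW}. What we add is a short shrinking proof that covers all dimensions, and an invariant for which a single local model is enough.

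For (a) and (b) with $S_M\neq\emptyset$, the paper \cite{CLW} quotes the classification of Connolly, Davis and Khan \cite{CDK2}. We prove the part of it that is needed. The strategy and the algebra are theirs, with two shortcuts. One obstruction class replaces their construction of equivariant CW models and their passage from equivariant to isovariant maps (see \cite{DL} for related work). Also, a finite-to-one parametrization of the actions suffices. The deep inputs here also underlie the original proof: surgery theory, the Borel and Farrell--Jones conjectures for lattices, and the values of the groups $\UNil$.

Section 2 contains the shrinking argument. Theorem \ref{wild} is proved in \S3, except for the three-dimensional model, which is built in \S4. Finite singular sets are treated in \S5, and Theorem \ref{main} is deduced in \S6.

\section{Some ingredients for the proof of Theorem \ref{wild}}

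Beyond textbook topology we use three classical facts.

\begin{ingr}\label{classical}\leavevmode
\begin{enumerate}[\rm(1)]
\item {\rm(Bing's criterion, see \cite[\S5]{Da}.)} Let $\pi\colon B\to B^*$ be a continuous surjection of compact metric spaces. Suppose that for each $\eps>0$ some homeomorphism $f$ of $B$ satisfies $d(\pi f,\pi)<\eps$ and $\diam f(\pi^{-1}y)<\eps$ for all $y$. Then $B^*$ is homeomorphic to $B$.
\item {\rm(Blankinship \cite{Bl}.)} For $k\ge3$ there is an arc in $\R^k$ whose complement is not simply connected.
\item {\rm(Antoine \cite{An}.)} A locally flat $2$-sphere in $\R^3$ that misses an Antoine necklace does not separate two points of it.
\end{enumerate}
\end{ingr}

Let $T$ be a finite tree and $\Lambda$ a compact metric space, and let $\Lambda\times T$ be topologically embedded in the interior of a closed round ball $B\subset\R^n$. For a subset or point $A$ of $T$, put $A_t=\{t\}\times A$. Let $\pi\colon B\to B^*$ collapse each tree $T_t$ to a point of its own. The space $B^*$ is compact and metrizable.

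A point $m$ in the interior of an edge cuts $T$ into two closed subtrees. We call each of them a \emph{branch} with \emph{root} $m$.

\begin{definition}
Let $S$ be a branch with root $m$, and let $\emptyset\ne J\subset\Lambda$. A \emph{$\delta$-pull of $S$ over $J$} is a homeomorphism of $B$ that fixes $\Lambda\times(T\setminus S)$ pointwise and, for every $t\in J$, moves only points within $\delta$ of $S_t$ and carries $S_t$ to within $\delta$ of $m_t$.

The family $\Lambda\times T$ is \emph{flexible} if the following holds for every $\delta>0$ and any two disjoint branches $S^0,S^1$. There is a finite cover of $\Lambda$ by sets $J$, and over each $J$ a $\delta$-pull of $S^0$ or of $S^1$, such that no point is moved by two of these pulls.
\end{definition}

\begin{ingr}\label{shrink}
If the family is flexible, then $B^*$ is homeomorphic to $B$.
\end{ingr}

\begin{proof}
Fix $\eps>0$ and subdivide $T$. A \emph{subtree} will mean a nonempty connected union of edges. The midpoints of the edges of a subtree $R$ cut $T$ into closed sets, the \emph{$R$-pieces}. Given a homeomorphism $f$ of $B$, say that $R$ \emph{works at} $t$ if $\diam f(Q_t)<\eps$ for every $R$-piece $Q$. Say that $t$ is \emph{done} if $\diam f(T_t)<2\eps$.

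Take the subdivision so fine that, for $f=\mathrm{id}$, the whole tree $T$ works at every $t$. We discard the subtrees one at a time, those with most edges first, changing $f$ so as to keep the following true:
\begin{quote}
$(*)$ \ $d(\pi f,\pi)<\eps$, and for each $t$, either $t$ is done or some undiscarded subtree works at $t$.
\end{quote}
At the end every $t$ is done, and Bing's criterion applies.

Let $R$ be the next subtree. If it has one edge, there are only two $R$-pieces. So $t$ is done wherever $R$ works, and $f$ need not change. Otherwise choose two terminal edges $e_0,e_1$ of $R$. Their midpoints are the roots of disjoint branches $S^0,S^1$, each of which is an $R$-piece.

By compactness, $(*)$ holds with some $\eps'<\eps$ in place of $\eps$. Let $\Lambda'$ be the set of $t$ at which $R$ works for $\eps'$. Take the $\delta$-pulls given by flexibility, and let $h$ be the product of those whose set $J$ meets $\Lambda'$. We show that for small $\delta$ we may replace $f$ by $fh$ and discard $R$. Below, ``near'' means within a distance tending to $0$ with $\delta$, uniformly in $t$. All such errors are absorbed by the margin $\eps-\eps'$.

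Each pull moves only points near a single tree, so $\pi h$ is near $\pi$. Call $S^i$ \emph{active} at $t$ if $h$ moves a point of $S^i_t$. In that case the pull responsible is supported near $S^i_{t'}$ for some $t'\in\Lambda'$, and $t$ is near $t'$. Hence $h(S^i_t)$ lies near $S^i_t$, and $\diam f(S^i_t)\le\eps'$ up to a small error. Outside its active branches $T_t$ is fixed. In particular $h(T_t)$ lies near $T_t$, so points that were done for $\eps'$ remain done.

Suppose next that a subtree $R'$ worked at $t$ for $\eps'$. If $R'$ lies in an active branch, then $T$ is the union of that branch and one $R'$-piece, so $t$ is done. Otherwise, since $R'$ is connected, each active $S^i$ satisfies $e_i\subset R'$ or $R'\cap S^i=\emptyset$. Accordingly $S^i$ is a union of $R'$-pieces or lies in a single one. So for each $R'$-piece $Q$, the set $h(Q_t)$ lies near $Q_t$ or near one active $S^i_t$. Thus $R'$ still works at $t$. This takes care of all $t\notin\Lambda'$.

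Finally let $t\in\Lambda'$. The last paragraph applies with $R'=R$. Moreover $t$ lies in one of the chosen sets $J$, so for some $i$ the set $h(S^i_t)$ is near the root of $S^i_t$. We can therefore merge $S^i$ with the adjacent $R$-piece. That is, the subtree obtained from $R$ by removing $e_i$ works at $t$, and it has not yet been discarded.
\end{proof}

\begin{ingr}\label{product}
For any finite tree $T$ topologically embedded in $\R^{n-1}$, the family $[0,1]\times T\subset\R\times\R^{n-1}$ is flexible.
\end{ingr}

\begin{proof}
We begin with Klee's trick \cite{Kl}. Given an arc $\alpha\colon[0,1]\to\R^{n-1}$, extend $\alpha$ continuously to $\R$, and extend its inverse to $\varphi\colon\R^{n-1}\to\R$. The homeomorphism
\[
(t,w)\longmapsto(u,\,w-\alpha(u)),\qquad u=t-c+\varphi(w),
\]
sends $(c,\alpha(s))$ to $(s,0)$. So an arc in a level $\{c\}\times\R^{n-1}$ is straight in suitable coordinates on $\R^n$.

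Now let $S$ be a tree in a level, $m$ an endpoint of $S$, and $U\supset S\setminus\{m\}$ and $V\ni m$ open sets. We claim that some homeomorphism with compact support in $U$ carries $S$ into $V$. For an arc this is clear, since it is straight. In general write $S=S'\cup e$, where $e$ is a terminal edge not containing $m$. By induction there is such a homeomorphism $g'$ for $S'$. Precede it by one supported in $U\setminus S'$ that carries $e$ into $g'^{-1}(V)$.

Let $S\subset T$ be a branch with root $m$. Put $J=[c-\eta,c+\eta]$ and $J^+=(c-2\eta,c+2\eta)$. Let $O$ be the open $\eta$-neighborhood of $S$ in $\R^{n-1}$, with $\overline{T\setminus S}$ removed. By the claim, some $g$ with compact support in $J^+\times O$ carries $S_c$ into the open $\eta$-ball about $m_c$. It does the same to $J'\times S$ for a short interval $J'$ about $c$. As $m\notin O$, it is the identity on $\R\times A$ for some open neighborhood $A$ of $m$ of diameter less than $\eta$.

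Let $v$ be a homeomorphism supported in $J^+\times O$ that changes only the first coordinate and squeezes $J\times(S\setminus A)$ into $J'\times S$. Then $gv$ is a $4\eta$-pull of $S$ over $J$.

Cut $[0,1]$ into intervals $J$ of length $2\eta$, and pull $S^0$ and $S^1$ over alternate intervals. For small $\eta$ the sets $J^+\times O$ are disjoint and lie in $B$.
\end{proof}

\section{Proof of Theorem \ref{wild}}

We distinguish actions by the following invariant.

\begin{definition}
Let a finite group act on a manifold. A point $x$ is \emph{tame} if it has an open neighborhood on which its stabilizer acts as on an orthogonal representation with origin $x$. Otherwise $x$ is \emph{wild}. A wild point is \emph{loose} if it has arbitrarily small closed ball neighborhoods whose boundaries are locally flat and contain no wild point.
\end{definition}

The wild set is closed. A homeomorphism conjugating one group to another preserves wild points and loose points. The proof has three steps.

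\step{I} We construct a local model.

\begin{prop}\label{model}
Let $n\ge3$, and let a nontrivial finite group $P\subset SO(n-1)$ act on $\R^n=\R\times\R^{n-1}$. This action can be changed in the interior of a round ball $B$ about $0$ so that the wild set becomes a nonempty subset of $\Int B$ with no loose points.
\end{prop}

\begin{proof}
We shall find a flexible family $\Lambda\times T$ in which each tree $T_t$ is $P$-invariant. Take $B$ containing it in its interior. Then $P$ acts on $B^*$, and $B^*\cong B$ by Ingredient \ref{shrink}. After composing with the cone on a homeomorphism of $\partial B$, this identification is the identity on $\partial B$. So we obtain an action on $\R^n$ that is unchanged outside $\Int B$.

The set $Z=\pi(\Lambda\times T)\cong\Lambda$ is fixed pointwise by $P$. All other points are tame, since $\pi$ is an equivariant homeomorphism over them. It remains to choose the family so that the points of $Z$ are wild and not loose. We do this now for $n\ge4$, and in \S4 for $n=3$.

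Choose a ball $D\subset\R^{n-1}$ about a point with trivial stabilizer, so small that the $P$-translates of the cone from $0$ over $D$ meet only at $0$. Put in its interior an arc $A$ with non-simply connected complement, and join $0$ to $A$ by a shortest segment. The translates of the arc and the segment form an invariant tree $T$. The family $[0,1]\times T$ is flexible by Ingredient \ref{product}, and $Z$ is an arc.

If $O\subset D$ is a connected open neighborhood of $A$, then $O\setminus A$ is connected. Van Kampen's theorem for $\R^{n-1}=O\cup(\R^{n-1}\setminus A)$ shows that some loop in $O\setminus A$ is essential in $\R^{n-1}\setminus A$. We can move this loop off the segment. Hence every neighborhood of $T$ contains an essential loop of $\R^{n-1}\setminus T$.

Suppose that $\pi(T_t)$ is tame for some $0<t<1$. Take a linear chart $E$ about it inside the image of $(0,1)\times\R^{n-1}$. Then $E\setminus Z$ lies in $(0,1)\times(\R^{n-1}\setminus T)$ and contains one of these loops at level $t$. So it is not simply connected.

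On the other hand, $Z\cap E$ is a closed subset of the linear subspace $V=E^P$, which has codimension at least two. So $\pi_1(E\setminus V)\to\pi_1(E\setminus Z)$ is onto. If the codimension exceeds two, the first group is trivial. If it equals two, that group is generated by a meridian. Then $\dim V\ge2$, so $V\not\subset Z$, and the meridian bounds a normal disc at a point of $V\setminus Z$. In both cases $E\setminus Z$ is simply connected, a contradiction.

The wild set, being closed, is therefore the whole arc $Z$. It has no loose points because it is connected.
\end{proof}

\step{II} We prescribe the loose points. Take a positive dimensional component of the fixed set of a nontrivial element of $G$, and in it a point whose stabilizer $P$ has least order. Nearby points of the component have stabilizer contained in $P$, hence equal to $P$. So the orbit has a neighborhood $G\times_P\R^n$, with $P$ acting as in Proposition \ref{model}.

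Let $C$ be a nonempty compact nowhere dense subset of the axis $\R\times0$. Choose disjoint closed round balls $B_j$ centered on the axis and missing $C$, with radii tending to $0$, which accumulate exactly on $C$. In each $B_j$ replace the action of $P$ by a rescaled copy of the model. The result is continuous, since the $B_j$ are invariant and their radii tend to $0$. Inducing from $P$ to $G$, and keeping the old action elsewhere, we get a new action of $G$ on $M$. It is still faithful and orientation preserving.

The wild set in $\R^n$ consists of the copies of $Z$ together with their limit set $C$. No point of a copy of $Z$ is loose. Each point of $C$ is approached from both sides by points of the axis outside $C\cup\bigcup B_j$, and a round sphere with two such points as its poles misses $C\cup\bigcup B_j$. So the points of $C$ are loose. The loose points in $M$ thus form $[G:P]$ disjoint copies of $C$.

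\step{III} We vary $C$. For $k\ge1$ let $C_k\subset\R$ be a copy of the ordinal space $\omega^k+1$, followed by a Cantor set whose first point is the last point of the ordinal. For an infinite set $\Omega$ of positive integers, let $C$ consist of disjoint copies of the $C_k$, $k\in\Omega$, converging to one further point.

Let $I$ be the closure of the set of isolated points of $C$, and consider the points of $I$ that lie in the perfect kernel of $C$. Their finite Cantor--Bendixson ranks in $I$ are exactly the elements of $\Omega$. The same rule recovers $\Omega$ from finitely many disjoint copies of $C$. Different sets $\Omega$ therefore give non-conjugate groups. \qed

\section{The case of $\dim M=3$}

We complete the proof of Proposition \ref{model}. Now $P$ is generated by a rotation of order $p\ge2$. A \emph{spider} is an invariant handlebody made of a round ball centered on the axis (the body), $p$ disjoint cylinders $D^2\times[a,b]$ attached to it at one end (the legs), and $p$ solid tori attached at their other ends (the feet). The group $P$ permutes the legs cyclically, respecting their parametrizations.

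Start with one spider with unknotted feet. Inside each spider we construct finitely many disjoint spiders, its children. In one foot place a closed chain of small solid tori running once around it, as in Antoine's construction. Divide the chain into two runs of consecutive links, colored $0$ and $1$, so that each run misses a meridian disc of the foot disjoint from the leg. For each link, choose a small body inside the parent's body and join it to the link by a thin leg. This leg passes through the parent's leg as a subcylinder $D'\times[a,b]$. Inside the parent's foot it avoids the meridian disc missed by its color. The remaining legs and feet are obtained by rotating, and general position keeps the children disjoint.

Arrange that the diameters of the bodies, the feet and the cross-sections of the legs tend to $0$ with the generation. Parametrize the legs of generation $k\ge1$ by $[3^{-k},1-3^{-k}]$, so that parent and child agree along their common part.

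Let $\Lambda$ be the Cantor set of infinite lines of descent, and let $T$ consist of $p$ copies of $[0,1]$ joined at $0$. A line of descent and a point $s\in T$ determine a nested sequence of bodies (if $s=0$), of cross-sections (if $0<s<1$) or of feet (if $s=1$). Its intersection is a point. This defines an embedding of $\Lambda\times T$ in $\R^3$ with each $T_t$ invariant. The tips lying in one foot of the first spider form an Antoine necklace.

The family is flexible. Given $S^0,S^1$ and $\delta$, consider a spider of a late generation. Its cross-section $D_i$ at the root of $S^i$ cuts off a handlebody $E_i$. For every $t$ descending from this spider, $E_i\cap T_t=S^i_t$, and $E_i$ lies within $\delta$ of $S^i_t$. Cutting the feet of $E_i$ along the meridian discs avoided by color $i$ leaves a ball $E_i'$. The children of color $i$ meet $E_i$ in a compact subset of $\Int E_i'\cup\Int D_i$. A homeomorphism of $E'_i$ fixing its boundary pushes this subset as close to the small disc $D_i$ as we wish. This is a $\delta$-pull of $S^i$ over the lines of descent through these children. The sets $E_i$, for $i=0,1$ and all spiders of the generation, are disjoint, as required.

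No locally flat sphere missing $Z$ separates two points of $Z$. Indeed its preimage under $\pi$ would miss all the trees and separate two of them, hence two points of the necklace, contrary to Ingredient \ref{classical}(3). So no point of $Z$ is loose. Nor is any point of $Z$ tame: in a linear chart $Z$ would be a totally disconnected subset of the rotation axis, and a small round sphere would separate it. \qed

\section{Topological rigidity}

In this section $\Delta\supset\Gamma$ is the group of all lifts to $X$ of a subgroup of $G=\Isom^+(M)$. We assume that its singular set $\Sigma\subset X$ is discrete and nonempty, and that $n\neq4$. Then $n$ is even and $n\ge6$. Let $\mathcal A(\Delta)$ be the set of proper, cocompact, orientation preserving actions of $\Delta$ on contractible $n$-manifolds, up to equivariant homeomorphism.

\begin{prop}[cf.\ \cite{CDK2}]\label{rigid}
If $n\equiv2\pmod4$ and $\Delta$ contains an involution, then $\mathcal A(\Delta)$ is countably infinite. Otherwise it has one element.
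\end{prop}

Let $F_1,\dots,F_r$ be the stabilizers of representatives of the orbits in $\Sigma$. Remove small open balls about $\Sigma$ from $X$ to get $\widetilde N$, and put $N=\widetilde N/\Delta$. This is a compact manifold with boundary components $S^{n-1}/F_i$. Its universal cover $\widetilde N$ is homotopy equivalent to a wedge of $(n-1)$-spheres, with
\[
\pi_{n-1}\widetilde N=\Pi:=\Z[\Sigma]=\bigoplus_i\Z[\Delta/F_i],\qquad \pi_n\widetilde N=\Pi/2\Pi .
\]

An involution in $\Delta$ is the geodesic symmetry at its unique fixed point. Two distinct involutions generate an infinite dihedral group, and the fixed points of all its involutions lie on one geodesic. The stabilizer of this geodesic acts faithfully on it. So it is the unique maximal infinite dihedral subgroup containing the given one, and it is its own normalizer. Such subgroups exist as soon as $\Delta$ has one involution, since we can conjugate it by an element of $\Gamma$.

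Let $U_k$ be the direct sum of copies of $\UNil_k(\Z;\Z,\Z)$, one for each conjugacy class of maximal infinite dihedral subgroups. The group $\UNil_k(\Z;\Z,\Z)$ is zero for $k\equiv1\pmod 4$, and is a countably infinite torsion group for $k\equiv3\pmod4$; see \cite{CD}. Write $\Wh_j$ for the Whitehead group ($j=1$), the reduced projective class group ($j=0$) and the negative $K$-groups. Write $\bL$ for the periodic surgery spectrum. The Farrell--Jones conjecture enters in the following form.

\begin{ingr}\label{FJ}\leavevmode
\begin{enumerate}[\rm(1)]
\item $\bigoplus_i\Wh_j(F_i)\to\Wh_j(\Delta)$ is an isomorphism for $j\le1$.
\item The surgery assembly map $a_k$ lies in a long exact sequence
\[
\cdots\to U_{k+1}\to H_k(N,\partial N;\bL)\xrightarrow{a_k}L_k^h(\Delta,\{F_i\})\to U_k\to\cdots .
\]
\end{enumerate}
\end{ingr}

\begin{proof}
We use equivariant homology with coefficients in the $K$- and $L^{-\infty}$-theory of $\Z$; see \cite{LR}. By \cite{BL,We}, assembly from the family of virtually cyclic subgroups of $\Delta$ is an isomorphism in both theories.

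A nontrivial finite subgroup fixes exactly one point, so its normalizer is finite. Hence each infinite virtually cyclic subgroup is $\Z$ or $D_\infty$. Assembly from the finite subgroups is an isomorphism for $\Z$ in both theories, and for $D_\infty$ in $K$-theory \cite{Wa}. For $D_\infty$ in $L$-theory its relative groups are $\UNil_*(\Z;\Z,\Z)$ \cite{Ca}.

The space $X$ classifies the family of finite subgroups. By transitivity, adding the infinite cyclic subgroups to the family does not change the homology. Adding the dihedral subgroups then amounts to coning off one classifying space for each maximal one \cite[\S2]{LW}. So the relative groups of $X\to\mathrm{pt}$ are $0$ in $K$-theory and $U_*$ in $L$-theory.

Now $\Wh_j(\Delta)$ is the relative $K$-group of $E\Delta\to\mathrm{pt}$, hence of $E\Delta\times X\to X$. Excising the free part of $X$ gives (1). The exact sequence of $\Sigma\to X\to\mathrm{pt}$ gives (2) with decoration $-\infty$. By (1) and the Rothenberg sequences we may change the decoration to $h$. For the agreement of the two descriptions of assembly, see \cite[Appendix B]{CDK1}.
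\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\mathcal S$ be the structure set of homotopy equivalences $(N',\partial N')\to(N,\partial N)$ from compact topological manifolds, modulo $h$-cobordism of pairs. Given such an equivalence, pull back $\widetilde N$ and cone off the boundary components, which are spheres by the Poincar\'e conjecture. The result represents an element of $\mathcal A(\Delta)$, and it depends only on $\Int N'$ with its $\Delta$-cover. We show that this defines a finite-to-one surjection $\mathcal S\to\mathcal A(\Delta)$, and then count $\mathcal S$.

\step{I} \emph{The singular set of any $Y\in\mathcal A(\Delta)$ is a copy of $\Sigma$.}
The normalizer of a subgroup of prime order is finite. It acts cocompactly on the fixed set of that subgroup in $Y$, because $\Delta$ acts properly and cocompactly. So the fixed set is compact. By Smith theory, a compact fixed set of a group of prime order on a contractible manifold is a single point (see \cite[Lemma 2.2]{CDK1}).

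For $x\in\Sigma$ the stabilizer $\Delta_x$ acts freely and linearly on a sphere, so it has a normal subgroup of prime order. (If its order is even, take $\pm1$. Otherwise its Sylow subgroups are cyclic and it is metacyclic.) Hence $\Delta_x$ fixes a point $y_x\in Y$, and this is the only fixed point of each of its nontrivial elements. Every finite subgroup of $\Delta$ fixes a point of $X$, so $x\mapsto y_x$ is an equivariant bijection of singular sets. Let $\widetilde W$ be the complement of the points $y_x$, and put $W=\widetilde W/\Delta$.

\step{II} \emph{$W$ is homotopy equivalent to $N$.}
Write $W=Q\cup V_1\cup\dots\cup V_r$, where $Q$ is a compact connected submanifold and the $V_i$ are small connected neighborhoods of the ends. Each $V_i$ is the quotient by $F_i$ of a punctured neighborhood $\widetilde V_i$ of a singular point. Since $H^n(V_i;\Z)=0$, there is an $F_i$-map from $\widetilde V_i$ to the corresponding boundary sphere of $\widetilde N$. The only obstruction to extending these to a $\Delta$-map $\widetilde W\to\widetilde N$ lies in
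\[
H^n(Q,\partial Q;\Pi)\cong H_0(\Delta;\Pi)=\Z^r .
\]
Changing the $i$th map by the class in $H^{n-1}(V_i;\Z)$ dual to a ray from $\partial V_i$ to the end changes the obstruction by the $i$th basis vector, up to sign. So we can make the obstruction vanish.

Pushing the images of the $\widetilde V_i$ radially into the removed balls, we get a $\Delta$-map $Y\to X$ under which $y_x$ is the only preimage of $x$. It covers a homotopy equivalence $Y/\Gamma\to M$, so it has local degree $\pm1$ at each $y_x$. Hence $\widetilde W\to\widetilde N$ is a homology equivalence of simply connected spaces, and $W\simeq N$.

\step{III} \emph{$Y$ comes from $\mathcal S$.}
The $i$th end of $W$ is finitely covered by the end of $\R^n\setminus\{0\}$ at $0$. So it is tame \cite[2.6, 2.14, 3.6]{Q}, with fundamental group $F_i$. By Siebenmann's theorem \cite{Si,KS}, it has a collar if and only if an obstruction in $\Wh_0(F_i)$ vanishes. The images of these obstructions in $\Wh_0(\Delta)$ add up to the finiteness obstruction of $W$, which is zero by Step II. By Ingredient \ref{FJ}(1) they all vanish.

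Thus $W=\Int N'$ with $N'$ compact, and Step II gives a map $(N',\partial N')\to(N,\partial N)$. On each boundary component it is covered by a map of homotopy spheres of degree $\pm1$. It is therefore a homotopy equivalence of pairs.

\step{IV} \emph{The map $\mathcal S\to\mathcal A(\Delta)$ is well defined and finite-to-one.}
Take an $h$-cobordism of pairs from $N'$ to $N''$. Attaching its side to $N'$ makes it an $h$-cobordism rel boundary. By Ingredient \ref{FJ}(1) its torsion can be realized over a collar of the boundary. By the $s$-cobordism theorem, $N''$ is then $N'$ with an $h$-cobordism attached to $\partial N'$. An $h$-cobordism minus its far end is a half-open collar, so the two interiors agree.

Conversely, suppose that $(N',f')$ and $(N'',f'')$ give the same action. Then the interiors agree, so $N''$ is $N'$ with an $h$-cobordism attached. Thus $(N'',f'')$ is equivalent to some $(N',f)$, where $f$ and $f'$ induce the same $\Delta$-cover. There are only finitely many such $f$ up to homotopy. Indeed, on each boundary sphere the equivariant lift of $f$ is determined up to homotopy by its degree $\pm1$. The extensions are then distinguished by classes in the finite groups
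\begin{align*}
H^{n-1}(N',\partial N';\Pi)&\cong H_1(\Delta;\Pi)=\textstyle\bigoplus_iH_1(F_i),\\
H^n(N',\partial N';\Pi/2\Pi)&\cong(\Z/2)^r .
\end{align*}

\step{V} \emph{The size of $\mathcal S$.}
Write $H_k\langle1\rangle$ for the homology of $(N,\partial N)$ with coefficients in the $1$-connective cover of $\bL$. We have the surgery exact sequence of abelian groups \cite{KS,Ra}
\[
H_{n+1}\langle1\rangle\to L^h_{n+1}(\Delta,\{F_i\})\to\mathcal S\to H_n\langle1\rangle\to L^h_n(\Delta,\{F_i\}).
\]
As $\dim N=n$, the map $H_k\langle1\rangle\to H_k(N,\partial N;\bL)$ is bijective for $k=n+1$ and injective for $k=n$. These groups are finitely generated.

If $4\mid n$ or $\Delta$ has no involution, then $U_{n+1}=0$. So $a_{n+1}$ is onto, $a_n$ is injective, and $\mathcal S=0$. Otherwise $U_{n+1}$ is a countably infinite torsion group, and its image in $H_n(N,\partial N;\bL)$ is finite. Then the cokernel of $a_{n+1}$ is countably infinite, and so is $\mathcal S$.
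\end{proof}

\section{Proof of Theorem \ref{main}}

In case (c), the groups given by Theorem \ref{wild} have order $|G|$, so they are maximal. There cannot be more than continuum many classes, since $\Homeo^+(M)$ itself has that cardinality.

Now let $S_M$ be finite, and let $F\subset\Homeo^+(M)$ be a finite subgroup. By Borel's theorem $F$ maps isomorphically onto a subgroup $G'$ of $\Out^+(\Gamma)=G$. As $\Gamma$ is centerless, conjugation identifies both the group of lifts of $F$ to $X$ and the group of lifts of $G'$ with the preimage $\Delta$ of $G'$ in $\Aut(\Gamma)$. So $F$ gives a proper cocompact action of $\Delta$ on $X$ extending that of $\Gamma$. An equivariant homeomorphism between two such actions commutes with $\Gamma$. It descends to a homeomorphism of $M$ homotopic to the identity, which conjugates the two finite groups in $\Homeo^+(M)$.

If $G'$ acts freely, then $\Delta$ is torsion free. The quotients $M/F$ and $M/G'$ are then closed aspherical manifolds with fundamental group $\Delta$, and the second is locally symmetric. The resulting homotopy equivalence is homotopic to a homeomorphism. This is the theorem of Farrell and Jones \cite{FJ} if $n\ge5$. If $n=3$ it is that of Gabai, Meyerhoff and Thurston \cite{GMT}, which applies because $M/F$ is covered by $\R^3$ and so is irreducible. Hence $F$ is conjugate to $G'$. If $G'$ does not act freely, Proposition \ref{rigid} applies to $\Delta$.

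The group $\Delta$ contains an involution exactly when some involution of $G'$ has a fixed point in $M$. So in case (a) every $F$ is conjugate to a subgroup of $G$, which proves (a). In case (b) there are at most countably many conjugacy classes of finite subgroups.

It remains to find infinitely many maximal ones in case (b). Take $G'=G$, so that $\mathcal A(\Delta)$ is infinite. For $Y\in\mathcal A(\Delta)$, \cite{FJ} gives a homeomorphism $Y/\Gamma\to M$ inducing the identity on $\Gamma$. It carries $\Delta/\Gamma$ to a subgroup $F_Y\subset\Homeo^+(M)$ of order $|G|$, which is therefore maximal.

Suppose that $h\in\Homeo^+(M)$ conjugates $F_Y$ to $F_{Y'}$. Since $F_{Y'}$ maps onto $\Out^+(\Gamma)$, we may compose $h$ with an element of $F_{Y'}$ and assume that some lift of $h$ commutes with $\Gamma$. An element of $\Delta$ is determined by its action on $\Gamma$, so this lift is $\Delta$-equivariant. Thus $Y=Y'$ in $\mathcal A(\Delta)$, and (b) follows. \qed

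\begin{thebibliography}{CDK2}

\bibitem[AC]{AC} J. J. Andrews and M. L. Curtis, \emph{$n$-space modulo an arc}, Ann. of Math. 75 (1962), 1--7.

\bibitem[An]{An} L. Antoine, \emph{Sur l'hom\'eomorphie de deux figures et de leurs voisinages}, J. Math. Pures Appl. (8) 4 (1921), 221--325.

\bibitem[BL]{BL} A. Bartels and W. L\"uck, \emph{The Borel conjecture for hyperbolic and CAT(0)-groups}, Ann. of Math. 175 (2012), 631--689.

\bibitem[Bi1]{Bi1} R. H. Bing, \emph{A homeomorphism between the 3-sphere and the sum of two solid horned spheres}, Ann. of Math. 56 (1952), 354--362.

\bibitem[Bi2]{Bi2} R. H. Bing, \emph{A decomposition of $E^3$ into points and tame arcs such that the decomposition space is topologically different from $E^3$}, Ann. of Math. 65 (1957), 484--500.

\bibitem[Bi3]{Bi3} R. H. Bing, \emph{Inequivalent families of periodic homeomorphisms of $E^3$}, Ann. of Math. 80 (1964), 78--93.

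\bibitem[Bl]{Bl} W. A. Blankinship, \emph{Generalization of a construction of Antoine}, Ann. of Math. 53 (1951), 276--297.

\bibitem[Bo]{Bo} A. Borel, \emph{On periodic maps of certain $K(\pi,1)$}, Collected Papers III, Springer, 1983, 57--60.

\bibitem[Br]{Br} M. Brown, \emph{Wild cells and spheres in higher dimensions}, Michigan Math. J. 14 (1967), 219--224.

\bibitem[Bry]{Bry} J. L. Bryant, \emph{Euclidean $n$-space modulo an $(n-1)$-cell}, Trans. Amer. Math. Soc. 179 (1973), 181--192.

\bibitem[Ca]{Ca} S. Cappell, \emph{Unitary nilpotent groups and Hermitian $K$-theory I}, Bull. Amer. Math. Soc. 80 (1974), 1117--1122.

\bibitem[CLW]{CLW} S. Cappell, A. Lubotzky and S. Weinberger, \emph{A trichotomy theorem for transformation groups of locally symmetric manifolds and topological rigidity}, arXiv:1601.00262.

\bibitem[CD]{CD} F. Connolly and J. F. Davis, \emph{The surgery obstruction groups of the infinite dihedral group}, Geom. Topol. 8 (2004), 1043--1078.

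\bibitem[CDK1]{CDK1} F. Connolly, J. F. Davis and Q. Khan, \emph{Topological rigidity and $H_1$-negative involutions on tori}, Geom. Topol. 18 (2014), 1719--1768.

\bibitem[CDK2]{CDK2} F. Connolly, J. F. Davis and Q. Khan, \emph{Topological rigidity and actions on contractible manifolds with discrete singular set}, Trans. Amer. Math. Soc. Ser. B 2 (2015), 113--133.

\bibitem[Da]{Da} R. J. Daverman, \emph{Decompositions of Manifolds}, Academic Press, 1986.

\bibitem[DL]{DL} J. F. Davis and W. L\"uck, \emph{On Nielsen realization and manifold models for classifying spaces}, arXiv:2303.15765.

\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, \emph{Topological rigidity for compact non-positively curved manifolds}, Proc. Sympos. Pure Math. 54, Part 3 (1993), 229--274.

\bibitem[GMT]{GMT} D. Gabai, G. R. Meyerhoff and N. Thurston, \emph{Homotopy hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. 157 (2003), 335--431.

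\bibitem[KS]{KS} R. Kirby and L. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Princeton Univ. Press, 1977.

\bibitem[Kl]{Kl} V. Klee, \emph{Some topological properties of convex sets}, Trans. Amer. Math. Soc. 78 (1955), 30--45.

\bibitem[Li]{Li} L. L. Lininger, \emph{On topological transformation groups}, Proc. Amer. Math. Soc. 20 (1969).

\bibitem[LR]{LR} W. L\"uck and H. Reich, \emph{The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem[LW]{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012), 497--555.

\bibitem[Q]{Q} F. Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. 1 (1988), 441--499.

\bibitem[Ra]{Ra} A. Ranicki, \emph{Algebraic $L$-theory and Topological Manifolds}, Cambridge Univ. Press, 1992.

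\bibitem[Si]{Si} L. Siebenmann, \emph{The obstruction to finding a boundary for an open manifold of dimension greater than five}, thesis, Princeton, 1965.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\bibitem[We]{We} C. Wegner, \emph{The $K$-theoretic Farrell--Jones conjecture for CAT(0)-groups}, Proc. Amer. Math. Soc. 140 (2012), 779--793.

\end{thebibliography}

\end{document}
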